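\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\lis}{\operatorname{lis}}
\newcommand{\lds}{\operatorname{lds}}

\begin{document}
\title{Noncommutative Schur functions and maximal increasing and decreasing sequences in fillings of stack polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Guo and Poznanovi\'c: over the $01$-fillings of a stack polyomino with at most one $1$ per column, the joint distribution of the number of $1$'s and the lengths of the longest northeast and southeast chains is determined by the multiset of row lengths. The proof counts the fillings column by column inside a commutative subring of the ring of words modulo the $K$-Knuth relations. It uses no insertion algorithm, growth diagram or jeu de taquin, and it quotes only the classical determinantal formulas for the Schur basis of the symmetric functions. The same argument proves the extension to moon polyominoes due to Bloom and Saracino.
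\end{abstract}

\section{Introduction}\label{S:introduction}

By a \emph{polyomino} we mean a finite set of boxes of the square grid. It is a \emph{moon polyomino} if its rows and columns have no gaps and if, for any two columns, the set of rows met by one contains the set of rows met by the other (Figure~\ref{fig:1}a). A moon polyomino whose rows all begin in the same column is a \emph{stack polyomino} (Figure~\ref{fig:1}b).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.6]
\fill[gray!25] (1,1) rectangle (4,4);
\foreach \y/\p/\q in {0/2/4,1/0/4,2/0/5,3/1/4} \draw (\p,\y) grid (\q,\y+1);
\foreach \x/\n in {0/4,1/3,2/1,3/2,4/5} \node at (\x+.5,-.5) {\scriptsize $C_{\n}$};
\node at (2.5,-1.6) {\small a. Moon};
\begin{scope}[xshift=9cm]
\fill[gray!25] (0,0) rectangle (3,3);
\foreach \y/\q in {0/3,1/5,2/4,3/2} \draw (0,\y) grid (\q,\y+1);
\foreach \n in {1,...,5} \node at (\n-.5,-.5) {\scriptsize $C_{\n}$};
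\node at (2.5,-1.6) {\small b. Stack};
\end{scope}
\end{tikzpicture}
\caption{Two polyominoes with row lengths $2,3,4,5$. The column labels and the shaded rectangle $R_3$ are explained in Section~\ref{S:proof}.}
\label{fig:1}
\end{figure}

A \emph{filling} of a moon polyomino $\M$ places a $0$ or a $1$ in every box, with no two $1$'s in the same column. A \emph{ne-chain} (resp.\ \emph{se-chain}) is a sequence of $1$'s, all lying in one rectangle contained in $\M$, that moves strictly right and strictly up (resp.\ down) at each step. For a filling $F$, let $|F|$ be its number of $1$'s, and let $ne(F)$ and $se(F)$ be the largest numbers of $1$'s in a chain of each kind. Following~\cite{GP}, we write $N(\M;n;ne=u,se=v)$ for the number of fillings of $\M$ with $|F|=n$, $ne(F)=u$ and $se(F)=v$. The purpose of this paper is to give a simple proof of the next theorem.

\begin{thm}\label{Thm1}
Let $\M$ and $\M'$ be stack polyominoes that differ by a permutation of the rows or, more generally, moon polyominoes with the same multiset of row lengths. Then for all $n,u,v\ge0$,
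\[N(\M;n;ne=u,se=v)=N(\M';n;ne=u,se=v).\]
\end{thm}

Turning $\M$ upside down keeps its row lengths and exchanges the two kinds of chains, so the theorem has the following consequence.

\begin{cor}\label{Cor1}
For every moon polyomino $\M$,
\[N(\M;n;ne=u,se=v)=N(\M;n;ne=v,se=u).\]
\end{cor}

Symmetries of this type were found for matchings and set partitions by Chen, Deng, Du, Stanley, and Yan~\cite{CDDSY}, for fillings of Ferrers shapes by Krattenthaler~\cite{Krattenthaler}, and for linked partitions by Chen, Guo, and Pang~\cite{CGP}. For the statistic $ne$ alone, over unrestricted $01$-fillings, independence of the shape was proved for stack polyominoes by Jonsson~\cite{Jonsson} and Jonsson and Welker~\cite{JW}, for moon polyominoes by Rubey~\cite{Rubey}, and for almost-moon polyominoes by Poznanovi\'c and Yan~\cite{PY}.

The stack case of Theorem~\ref{Thm1} is the main theorem of Guo and Poznanovi\'c~\cite{GP}. Their bijection rests on Hecke insertion~\cite{BKSTY}, its growth diagrams~\cite{PP}, the theorem that its shape records the longest monotone subsequences~\cite{TY11}, jeu de taquin for increasing tableaux~\cite{TY09}, and the theorem identifying $K$-jeu de taquin equivalence with $K$-Knuth equivalence~\cite{BuchSamuel}. The moon case was conjectured in~\cite{GP} and proved by Bloom and Saracino~\cite{BS}, who also reproved the stack case, by means of $K$-infusion and new variants of RSK and of Knuth equivalence. Guo and Li~\cite{GL} gave a further treatment of stack polyominoes, again with Hecke growth diagrams and jeu de taquin.

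The proof given here dispenses with tableaux. Rather than match individual fillings, we add up the words of all fillings with $ne\le u$ and $se\le v$, working modulo the $K$-Knuth relations. As the columns are added one at a time, this sum stays in a commutative ring $\Lambda_k$, on which deleting the bottom row and deleting the top row are the same map. The key step is that $\Lambda_k$ is closed under discarding the words with a long monotone subsequence (Lemma~\ref{L:trunc}), and this can be read off from the two Jacobi--Trudi determinants. The commutativity of $\Lambda_k$ and the idea of evaluating Schur functions in such a ring come from Fomin and Greene~\cite{FG}, who built on work of Lascoux and Sch\"utzenberger~\cite{LS}. To our knowledge, their application to this problem is new.

Section~\ref{S:tools} contains four short lemmas, with full proofs. Theorem~\ref{Thm1} is deduced from them in Section~\ref{S:proof}. Section~\ref{S:FS} recovers the result of~\cite{CGP}, and Section~\ref{S:discussion} describes two refinements and the limits of the method.

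\section{Main Tools}\label{S:tools}

In this section we define the ring $\Lambda_k$ and show how it behaves under the operations needed in Section~\ref{S:proof}.

\subsection{$K$-Knuth Equivalence on Words}

Consider words in the ordered alphabet $a_1<\dots<a_k$, where $k\ge0$. The \emph{$K$-Knuth relations} of Buch and Samuel~\cite{BuchSamuel} are
\begin{align}
acb&=cab, & bac&=bca &&\text{for letters } a<b<c,\label{K1}\\
aa&=a, & aba&=bab &&\text{for all letters } a,b.\label{K2}
\end{align}
Let $A_k$ be the monoid ring over $\mathbb Z$ of the monoid with this presentation. Thus the equivalence classes of words form a $\mathbb Z$-basis of $A_k$, the product is concatenation, and $A_0=\mathbb Z$.

Write $w^*$ for the word $w$ read backwards. Reversal exchanges the two relations in~\eqref{K1} and fixes those in~\eqref{K2}, so it extends to an additive involution of $A_k$ with $(fg)^*=g^*f^*$. Let $\lis(w)$ and $\lds(w)$ be the maximal lengths of a strictly increasing and of a strictly decreasing subsequence of $w$, so that $\lds(w)=\lis(w^*)$. The next fact is well known; see for instance \cite[Proposition~37]{Gaetz}.

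\begin{lem}\label{L:lis}
The statistics $\lis$ and $\lds$ are constant on each class of words.
\end{lem}

\begin{proof}
By reversal it is enough to treat $\lis$. The two sides of a relation in~\eqref{K2} have the same strictly increasing subsequences. The same holds in~\eqref{K1}, except that $ac$ occurs only on the left. But in any strictly increasing sequence, consecutive terms $ac$ may be replaced by $ab$, which occurs in $cab$, or by $bc$, which occurs in $bca$.
\end{proof}

\subsection{A Commutative Subring}

Throughout, $q,t,z$ are central indeterminates. Define $e_j,h_j\in A_k$ by
\begin{align*}
E(t)&=\sum_j e_jt^j=(1+ta_k)\cdots(1+ta_1),\\
H(t)&=\sum_j h_jt^j=(1-ta_1)^{-1}\cdots(1-ta_k)^{-1}=E(-t)^{-1}.
\end{align*}
So $e_j$ is the sum of the strictly decreasing words of length $j$, and $h_j$ is the sum of the weakly increasing words of length $j$. Let $\Lambda_k$ be the subring of $A_k$ generated by $1,e_1,\dots,e_k$. It contains every $h_j$, because $H(t)=E(-t)^{-1}$.

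The commutativity in the next lemma is a special case of a result in~\cite{FG}; see also \cite{BF,Kirillov}. We verify it by a computation in the style of Fomin and Kirillov~\cite{FK}.

\begin{lem}\label{L:comm}
The ring $\Lambda_k$ is closed under reversal and is commutative.
\end{lem}

\begin{proof}
Let $E^*(t)=\sum_j e_j^*t^j=(1+ta_1)\cdots(1+ta_k)$. From $aa=a$ we get $(1-ta)^{-1}=1+\frac{t}{1-t}a$, and hence
\begin{equation}\label{eq:EH}
H(t)=E^*\Bigl(\frac t{1-t}\Bigr),\qquad E^*(t)=H\Bigl(\frac t{1+t}\Bigr).
\end{equation}
So every $e_j^*$ lies in $\Lambda_k$, which proves the first assertion.

For the second it suffices to show that $E(q)$ commutes with $E^*(t)$. Indeed, by~\eqref{eq:EH} it then commutes with $H(t)$, hence with $H(t)^{-1}=E(-t)$, and so $e_ie_j=e_je_i$.

We use induction on $k$, the cases $k\le1$ being clear. Put
\[x_i=1+qa_i,\qquad y_i=1+ta_i,\qquad X=x_{k-1}\cdots x_2,\qquad Y=y_2\cdots y_{k-1}.\]
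The induction hypothesis applies to every proper interval of the alphabet. Thus $X$ commutes with $Y$, $Xx_1$ with $y_1Y$, and $x_kX$ with $Yy_k$. With $Z=XY=YX$ we obtain
\begin{align*}
E(q)E^*(t)&=x_k\,(Xx_1)(y_1Y)\,y_k=x_ky_1\,Z\,x_1y_k,\\
E^*(t)E(q)&=y_1\,(Yy_k)(x_kX)\,x_1=y_1x_k\,Z\,y_kx_1.
\end{align*}
It remains to check that $x_ky_1\,w\,x_1y_k=y_1x_k\,w\,y_kx_1$ for each word $w$ in $a_2,\dots,a_{k-1}$. Write $a=a_1$ and $c=a_k$. If $w$ is nonempty, the equality holds because, by~\eqref{K1}, $a$ and $c$ commute when they stand immediately before or immediately after $w$. If $w$ is empty, put $r=q+t+qt$. Then $y_1x_1=1+ra$ and $x_ky_k=1+rc$, so the two sides are
\begin{align*}
x_k(1+ra)y_k&=1+r\,(a+c+q\,ca+t\,ac+qt\,cac),\\
y_1(1+rc)x_1&=1+r\,(a+c+q\,ca+t\,ac+qt\,aca).
\end{align*}
They agree by~\eqref{K2}.
\end{proof}

\subsection{Deleting the Smallest or the Largest Letter}

For $k\ge1$, let $\partial_+$ erase every $a_k$ from a word, and let $\partial_-$ erase every $a_1$ and lower the remaining indices by one. Both maps respect the relations (cf.\ \cite[Lemma~5.5]{BuchSamuel}). Indeed, the middle letter $b$ of~\eqref{K1} is never erased, erasing $a$ or $c$ makes the two sides identical, and erasing a letter from~\eqref{K2} leaves $1=1$ or an instance of $aa=a$. We therefore have ring homomorphisms $\partial_\pm:A_k\to A_{k-1}$.

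\begin{lem}\label{L:del}
The maps $\partial_+$ and $\partial_-$ restrict to the same map $\partial:\Lambda_k\to\Lambda_{k-1}$.
\end{lem}

\begin{proof}
Each of them turns one outer factor of $E(t)$ into $1+t$, and the product of the other factors into the polynomial $E(t)$ for $k-1$ letters. So both send each generator $e_j$ to $e_j+e_{j-1}\in\Lambda_{k-1}$.
\end{proof}

\subsection{Schur Functions and Truncation}

The ring of ordinary symmetric functions is the polynomial ring $\mathrm{Sym}=\mathbb Z[\mathsf e_1,\mathsf e_2,\dots]$. Put $\mathsf e_0=1$, define $\mathsf h_j$ by $\sum_j\mathsf h_jt^j=\bigl(\sum_j\mathsf e_j(-t)^j\bigr)^{-1}$, and let $\mathsf e_j=\mathsf h_j=0$ for $j<0$. The following textbook fact is the only result we use without proof.

\begin{thm}[{\cite[Chapter I, (3.3)--(3.5)]{Macdonald}}]\label{T:JT}
The Schur functions $\mathsf s_\lambda$, indexed by all partitions, form a $\mathbb Z$-basis of $\mathrm{Sym}$. If $\lambda$ has $\ell$ nonzero parts and conjugate $\lambda'$, then
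\[\mathsf s_\lambda=\det(\mathsf h_{\lambda_i-i+j})_{1\le i,j\le\ell}=\det(\mathsf e_{\lambda'_i-i+j})_{1\le i,j\le\lambda_1}.\]
\end{thm}

For $u,v\ge0$, Lemma~\ref{L:lis} allows us to define an additive map $\pi_{u,v}:A_k\to A_k$ by
\[\pi_{u,v}(w)=\begin{cases}w&\text{if }\lis(w)\le u\text{ and }\lds(w)\le v,\\0&\text{otherwise.}\end{cases}\]

\begin{lem}\label{L:trunc}
We have $\pi_{u,v}(\Lambda_k)\subseteq\Lambda_k$.
\end{lem}

\begin{proof}
Since $\Lambda_k$ is commutative, $\mathsf e_j\mapsto e_j$ defines a surjective ring homomorphism $\mathrm{Sym}\to\Lambda_k$, and it sends $\mathsf h_j$ to $h_j$. The images $s_\lambda$ of the Schur functions span $\Lambda_k$. We claim that if $\lambda$ has $\ell$ nonzero parts, then every class with a nonzero coefficient in $s_\lambda$ has $\lds=\ell$. This is clear for $s_\emptyset=1$. For $\ell\ge1$, expand the two determinants in Theorem~\ref{T:JT}.
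\begin{itemize}
\item The first writes $s_\lambda$ as a signed sum of concatenations of $\ell$ weakly increasing words. All of these have $\lds\le\ell$.
\item The second has top row $e_\ell,e_{\ell+1},\dots$, so it writes $s_\lambda$ as a signed sum of words containing a strictly decreasing factor of length at least $\ell$. All of these have $\lds\ge\ell$.
\end{itemize}
A class with a nonzero coefficient in $s_\lambda$ must be represented in both sums, so the claim follows from Lemma~\ref{L:lis}.

Let $\delta_v$ be the additive map that keeps the classes with $\lds\le v$ and sends the others to $0$. By the claim, $\delta_v(s_\lambda)$ is $s_\lambda$ or $0$, so $\delta_v$ preserves $\Lambda_k$ for every $v$. Reversal preserves $\Lambda_k$ by Lemma~\ref{L:comm}, and $\pi_{u,v}(f)=\delta_u\bigl(\delta_v(f)^*\bigr)^*$.
\end{proof}

\begin{exa}
For two letters $a<b$ we have $e_1=h_1=a+b$, $e_2=ba$, $e_3=0$, $h_2=a+ab+b$ and $h_3=a+2ab+b$. The two determinants give
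\[s_{(2,1)}=h_2h_1-h_3=ba+aba,\qquad s_{(2,1)}=e_2e_1-e_3=ba+bab.\]
Both classes that occur have $\lds=2$. They differ in $\lis$, which is why the proof treats $\lis$ by reversal.
\end{exa}

\section{Proof of the Main Theorem}\label{S:proof}

Let $\M$ be a moon polyomino with $m\ge1$ columns. The shorter of its two outermost columns meets only rows that the other one meets, and so only rows that every column meets. Call this column $C_m$ (take the right one in case of a tie), remove it, and repeat. This numbers the columns $C_1,\dots,C_m$ in such a way that
\begin{itemize}
\item the intervals of rows that they meet satisfy $I_1\supseteq I_2\supseteq\dots\supseteq I_m$;
\item for $j\ge2$, the column $C_j$ lies immediately to the left or to the right of $C_1\cup\dots\cup C_{j-1}$.
\end{itemize}
For a stack polyomino this is simply the numbering from left to right; see Figure~\ref{fig:1}.

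Put $k_j=|I_j|$, and also $I_0=I_1$ and $k_0=k_1$. For $j\ge1$, a row belongs to $I_j$ exactly when its length is at least $j$. Hence the sequence $k_1,\dots,k_m$ is determined by the multiset of row lengths. Moreover, the number of fillings with $ne=u$ and $se=v$ is obtained from the numbers of fillings with $ne\le u$ and $se\le v$ by taking differences in $u$ and in $v$. Theorem~\ref{Thm1} is therefore a consequence of the following formula, in which $\M$ enters only through $k_1,\dots,k_m$. The maps of Section~\ref{S:tools} act on polynomials in $z$ coefficientwise.

\begin{prop}\label{P:rec}
Fix $u,v\ge0$ and define $f_j\in\Lambda_{k_j}[z]$ by $f_0=1$ and
\begin{equation}\label{eq:rec}
f_j=\pi_{u,v}\Bigl((1+ze_1)\,\partial^{\,k_{j-1}-k_j}f_{j-1}\Bigr),\qquad 1\le j\le m.
\end{equation}
Then $\partial^{\,k_m}f_m=\sum_F z^{|F|}$, where $F$ runs over the fillings of $\M$ with $ne(F)\le u$ and $se(F)\le v$.
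\end{prop}

\begin{proof}
Lemmas~\ref{L:del} and~\ref{L:trunc} show that~\eqref{eq:rec} does define elements of $\Lambda_{k_j}[z]$.

Let $R_j\subseteq\M$ be the rectangle formed by the columns $C_1,\dots,C_j$ and the rows in $I_j$. Given a filling $F$ of at least these columns, read its $1$'s in $R_j$ from left to right, and record $a_i$ for a $1$ in the $i$-th lowest row of $R_j$. Call the resulting word $w_j(F)$. Any rectangle contained in $\M$ lies in $R_j$, where $j$ is the largest index of a column that it meets. So for a filling $F$ of $\M$,
\begin{equation}\label{eq:max}
ne(F)=\max_j\,\lis(w_j(F)),\qquad se(F)=\max_j\,\lds(w_j(F)).
\end{equation}

Let $\mathcal G_j$ be the set of fillings $F$ of $C_1\cup\dots\cup C_j$ with $\lis(w_i(F))\le u$ and $\lds(w_i(F))\le v$ for all $i\le j$. The set $\mathcal G_0$ consists of the empty filling, whose word $w_0$ is empty. We show by induction that
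\begin{equation}\label{eq:claim}
f_j=\sum_{F\in\mathcal G_j}z^{|F|}\,w_j(F)\qquad\text{in }A_{k_j}[z].
\end{equation}
This holds for $j=0$. Let $j\ge1$, and suppose that $I_{j-1}$ has $\alpha$ rows below $I_j$ and $\beta$ rows above it, so that $\alpha+\beta=k_{j-1}-k_j$. For $F\in\mathcal G_{j-1}$, the $1$'s of $F$ that lie in $R_j$ spell the word $\overline w(F)=\partial_-^{\alpha}\partial_+^{\beta}w_{j-1}(F)$. Since $f_{j-1}\in\Lambda_{k_{j-1}}[z]$, the induction hypothesis and Lemma~\ref{L:del} give
\[g:=\sum_{F\in\mathcal G_{j-1}}z^{|F|}\,\overline w(F)=\partial_-^{\alpha}\partial_+^{\beta}f_{j-1}=\partial^{\,k_{j-1}-k_j}f_{j-1}\in\Lambda_{k_j}[z].\]

To extend $F$ to a filling $F'$ of $C_1\cup\dots\cup C_j$, we either leave $C_j$ empty or put a $1$ in one of its $k_j$ boxes. Accordingly, $w_j(F')$ is either $\overline w(F)$, or $\overline w(F)$ with one of $a_1,\dots,a_{k_j}$ attached on the side where $C_j$ lies. The sum of $z^{|F'|}w_j(F')$ over all extensions of all $F\in\mathcal G_{j-1}$ is thus $g(1+ze_1)$ or $(1+ze_1)g$, and these are equal by Lemma~\ref{L:comm}. Finally, $\mathcal G_j$ consists of those extensions $F'$ for which $\pi_{u,v}$ keeps $w_j(F')$. This proves~\eqref{eq:claim}.

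By~\eqref{eq:max}, $\mathcal G_m$ is the set of fillings of $\M$ with $ne\le u$ and $se\le v$. Take $j=m$ in~\eqref{eq:claim} and apply $\partial_+^{\,k_m}$, which sends every word to $1$.
\end{proof}

\begin{exa}
The stack polyominoes with row lengths $(3,3,2)$ and $(2,3,3)$ both have $(k_1,k_2,k_3)=(3,3,2)$. Take $u=2$ and $v=1$, and name the letters $a<b<c$. The coefficient of $z^2$ in $f_2$ is $a+b+c+ab+ac+bc$. Both $\partial_+$ and $\partial_-$ send it to $1+2a+2b+ab$. Multiplying by $a+b$ gives $3a+3b+3ab+2ba+aba$, of which $\pi_{2,1}$ keeps $3a+3b+3ab$. So each polyomino has $9$ fillings with three $1$'s, $ne\le2$ and $se\le1$.
\end{exa}

\section{Special case: Ferrers shapes}\label{S:FS}

Guo and Poznanovi\'c derived the main result of~\cite{CGP} from properties of their bijection. We check here that Corollary~\ref{Cor1} alone is enough.

We identify a \emph{linked partition} of $[n]$ with its standard representation, which is a set of arcs $(i,j)$, $1\le i<j\le n$, no two having the same right endpoint $j$. Arcs $(i_1,j_1),\dots,(i_p,j_p)$ form a \emph{crossing} if $i_1<\dots<i_p<j_1<\dots<j_p$, and a \emph{nesting} if $i_1<\dots<i_p<j_p<\dots<j_1$. The crossing number and the nesting number are the largest sizes of a crossing and of a nesting.

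\begin{thm}[\cite{CGP}]
Let $S,T\subseteq[n]$. Over the linked partitions of $[n]$ whose sets of left and right endpoints are $S$ and $T$, the crossing number and the nesting number have a symmetric joint distribution.
\end{thm}

\begin{proof}
By inclusion--exclusion, it suffices to prove the symmetry when the two sets of endpoints are only required to be contained in $S$ and $T$. Index rows by $S$, increasing upwards, and columns by $T$, decreasing to the right. The pairs $(i,j)\in S\times T$ with $i<j$ form a Ferrers shape, and the linked partitions in question are exactly its fillings. A set of boxes lies in a rectangle inside this shape if and only if its largest $i$ is less than its smallest $j$. Hence ne-chains are nestings and se-chains are crossings, and Corollary~\ref{Cor1} applies.
\end{proof}

\section{Discussion}\label{S:discussion}

We close with three remarks on the reach of the argument.

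\textbf{1.} The bijection in~\cite{GP} also controls the empty rows and columns, and the corresponding refinement follows from Theorem~\ref{Thm1}. Let $\M$ and $\sigma\M$ be stack polyominoes that differ by a row permutation $\sigma$. Requiring certain rows and columns of $\M$ to be empty amounts to deleting them and closing the gaps. Chains are unaffected, because a rectangle lies in $\M$ as soon as its four corners do. Deleting the corresponding rows and columns of $\sigma\M$ leaves a stack polyomino with the same row lengths. By inclusion--exclusion, Theorem~\ref{Thm1} remains true for $\M$ and $\sigma\M$ when the sets of empty rows and columns are prescribed, with the rows matched by $\sigma$.

\textbf{2.} The proof extends to $01$-fillings with any prescribed number $c_j$ of $1$'s in column $C_j$. Read each column from top to bottom when forming $w_j(F)$. Strictly increasing subsequences still correspond to ne-chains, while strictly decreasing ones now correspond to chains that move strictly down and \emph{weakly} right. Let $se'$ be the largest length of such a chain. The proof of Proposition~\ref{P:rec} goes through with $se'$ in place of $se$ and $z^{c_j}e_{c_j}$ in place of $1+ze_1$. The order among columns of equal height does not matter, because the $e_i$ commute and $\pi_{u,v}(e_i\,\pi_{u,v}(g))=\pi_{u,v}(e_ig)$. So the joint distribution of $(ne,se')$ depends only on the multiset of pairs $(k_j,c_j)$. Ignoring $se'$ and summing over the $c_j$ gives the theorem of Rubey mentioned in Section~\ref{S:introduction}.

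\textbf{3.} The determinants in Lemma~\ref{L:trunc} involve cancellation, so this proof, unlike those in \cite{GP,BS}, does not produce an explicit bijection. It also cannot record row sums, since the relations~\eqref{K2} change the multiplicities of the letters. Nor can it delete a middle row, since setting $b=1$ in~\eqref{K1} would force $ac=ca$. The last two restrictions match the counterexamples in \cite[Section~5]{GP} for fixed row sums and for almost-moon polyominoes.

\begin{thebibliography}{99}\small

\bibitem{BF} J.~Blasiak and S.~Fomin, Rules of Three for commutation relations, arXiv:1608.05042.

\bibitem{BS} J.~S.~Bloom and D.~Saracino, Strictly increasing and decreasing sequences in subintervals of words and a conjecture of Guo and Poznanovi\'c, arXiv:2204.05259.

\bibitem{BKSTY} A.~S.~Buch, A.~Kresch, M.~Shimozono, H.~Tamvakis, and A.~Yong, Stable Grothendieck polynomials and $K$-theoretic factor sequences, \emph{Math. Ann.} 340 (2008), 359--382.

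\bibitem{BuchSamuel} A.~S.~Buch and M.~J.~Samuel, $K$-theory of minuscule varieties, \emph{J. Reine Angew. Math.} 719 (2016), 133--171.

\bibitem{CDDSY} W.~Y.~C.~Chen, E.~Y.~P.~Deng, R.~R.~X.~Du, R.~P.~Stanley, and C.~H.~Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{CGP} W.~Y.~C.~Chen, P.~L.~Guo, and S.~X.~M.~Pang, Vacillating Hecke tableaux and linked partitions, \emph{Math. Z.} 281 (2015), 661--672.

\bibitem{FG} S.~Fomin and C.~Greene, Noncommutative Schur functions and their applications, \emph{Discrete Math.} 193 (1998), 179--200.

\bibitem{FK} S.~Fomin and A.~N.~Kirillov, The Yang--Baxter equation, symmetric functions, and Schubert polynomials, \emph{Discrete Math.} 153 (1996), 123--143.

\bibitem{Gaetz} C.~Gaetz, M.~Mastrianni, R.~Patrias, H.~Peck, C.~Robichaux, D.~Schwein, and K.~Y.~Tam, $K$-Knuth equivalence for increasing tableaux, \emph{Electron. J. Combin.} 23 (2016); arXiv:1409.6659.

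\bibitem{GL} T.~Guo and G.~Li, Hecke growth diagrams, and maximal increasing and decreasing sequences in fillings of stack polyominoes, arXiv:2408.16211.

\bibitem{GP} T.~Guo and S.~Poznanovi\'c, Hecke insertion and maximal increasing and decreasing sequences in fillings of stack polyominoes, \emph{J. Combin. Theory Ser. A} 176 (2020); arXiv:1911.07799.

\bibitem{Jonsson} J.~Jonsson, Generalized triangulations and diagonal-free subsets of stack polyominoes, \emph{J. Combin. Theory Ser. A} 112 (2005), 117--142.

\bibitem{JW} J.~Jonsson and V.~Welker, A spherical initial ideal for Pfaffians, \emph{Illinois J. Math.} 51 (2007), 1397--1407.

\bibitem{Kirillov} A.~N.~Kirillov, Notes on Schubert, Grothendieck and key polynomials, arXiv:1501.07337.

\bibitem{Krattenthaler} C.~Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

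\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, Le mono\"{\i}de plaxique, in \emph{Noncommutative Structures in Algebra and Geometric Combinatorics (Naples, 1978)}, CNR, Rome, 1981, 129--156.

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{PP} R.~Patrias and P.~Pylyavskyy, Dual filtered graphs, \emph{Algebr. Comb.} 1 (2018), 441--500.

\bibitem{PY} S.~Poznanovi\'c and C.~H.~Yan, Maximal increasing sequences in fillings of almost-moon polyominoes, arXiv:1403.6223.

\bibitem{Rubey} M.~Rubey, Increasing and decreasing sequences in fillings of moon polyominoes, \emph{Adv. in Appl. Math.} 47 (2011), 57--87.

\bibitem{TY09} H.~Thomas and A.~Yong, A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus, \emph{Algebra Number Theory} 3 (2009), 121--148.

\bibitem{TY11} H.~Thomas and A.~Yong, Longest increasing subsequences, Plancherel-type measure and the Hecke insertion algorithm, \emph{Adv. in Appl. Math.} 46 (2011), 610--642.

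\end{thebibliography}

\end{document}
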